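\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}

\begin{document}
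\title[Blow-up for cubic NLS systems]{Finite-Time Blow-up for Cubic NLS Systems whose Reduced ODE Systems have only Bounded Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masaki, Segata and Uriya found classes of one-dimensional cubic nonlinear Schr\"odinger (NLS) systems which have no coercive conserved mass, but whose reduced ODE systems have only bounded solutions and whose small localized solutions are global. We show that each of their two classes contains a nonempty open set of systems for which the Schwartz data leading to finite-time blow-up are dense in $H^s$ for every $s\ge0$. This follows from a blow-up criterion, valid for any number of components, in terms of the ODE system which describes the interaction of several waves. The singularity is formed by an infinite sequence of wave packets, each of which amplifies the next.
\end{abstract}

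\maketitle

\section{Introduction}
We study the lifespan of solutions to the cubic Schr\"odinger system
\begin{equation}\label{eq:NLS}
 i\pt_tu+\tfrac12\pt_x^2u=F(u),\qquad u(0,x)=u_0(x),\qquad t\in\R,\ x\in\R,
\end{equation}
where $u={}^t\!(u_1,u_2)$ takes values in $\C^2$,
\begin{equation}\label{eq:F}
\begin{aligned}
 F_1(u)&=c_1|u_1|^2u_1+c_2|u_1|^2u_2+c_3u_1^2\ol{u_2}+c_4u_1|u_2|^2+c_5\ol{u_1}u_2^2+c_6|u_2|^2u_2,\\
 F_2(u)&=c_7|u_1|^2u_1+c_8|u_1|^2u_2+c_9u_1^2\ol{u_2}+c_{10}u_1|u_2|^2+c_{11}\ol{u_1}u_2^2+c_{12}|u_2|^2u_2,
\end{aligned}
\end{equation}
and $c=(c_1,\dots,c_{12})\in\R^{12}$. The problem is locally well-posed in $L^2$, and regularity and decay persist \cite{Ts,Caz}. We call $u_0$ a \emph{blow-up datum} if its forward maximal existence time $T$ is finite. In this case $\|u(t)\|_{L^2}\to\infty$ as $t\uparrow T$.

Our purpose is to show that blow-up data can be dense in every Sobolev space even though all small localized solutions are global and decay at the free rate. A model case is
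\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
 &i\pt_tu_1+\tfrac12\pt_x^2u_1=-u_1^2\ol{u_2}+(6-k)\ol{u_1}u_2^2+\mathcal V(u)u_1,\\
 &i\pt_tu_2+\tfrac12\pt_x^2u_2=-u_1^2\ol{u_2}+\ol{u_1}u_2^2+(2k-6)|u_2|^2u_2+\mathcal V(u)u_2,
\end{aligned}
\right.
\end{equation}
with $k=7$ or $k=11/2$ and a suitable real quadratic potential $\mathcal V$.

For the single cubic equation with a real coefficient, small localized solutions behave like free ones with a logarithmic phase correction \cite{Oz,HN}. For systems, the correction is described by the \emph{reduced ODE system}
\begin{equation}\label{eq:ODE}
 i\pt_t\varphi=F(\varphi);
\end{equation}
see Katayama--Sakoda \cite{KS}. We recall the description of \eqref{eq:ODE} due to Masaki, Segata and Uriya \cite{MSU1}. For $z\in\C^2$ put
\[
 \rho_j=|z_j|^2,\qquad \cR+i\cI=2\ol{z_1}z_2,\qquad X={}^t\!(\rho_1,\cR,\rho_2).
\]
Along solutions to \eqref{eq:ODE} one has
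\begin{equation}\label{eq:X}
 \frac{dX}{dt}=\cI\;{}^t\!\sA X,\qquad
 \sA=(a_{ij})=\begin{bmatrix}
 c_2-c_3&-c_1+c_8-c_9&-c_7\\ c_5&-c_3+c_{11}&-c_9\\ c_6&-c_4+c_5+c_{12}&-c_{10}+c_{11}
 \end{bmatrix}.
\end{equation}
Two nonlinearities have the same \emph{matrix part} $\sA$ exactly when they differ by $\mathcal V(u)u$, where the potential $\mathcal V$ is a real linear combination of $\rho_1,\cR,\rho_2$. Let
\[
 \mathcal P_+=\{\vec a\in\R^3\mid a_1a_3>a_2^2\},\qquad W(\lambda)=\ker(\sA-\lambda).
\]
Under the weak null gauge condition $W(0)\cap\mathcal P_+\ne\emptyset$, a coercive mass is conserved and every $L^2$ solution is global. Masaki \cite{Ma} and Masaki--Segata--Uriya \cite{MSU2} discovered that small localized solutions do not need this condition. The two classes of \cite{MSU2} are the following.

\begin{assumption}\label{A1}
There are two different nonzero real numbers $\lambda_1,\lambda_2$ such that both $W(\lambda_1)$ and $W(\lambda_2)$ meet $\mathcal P_+$.
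\end{assumption}

\begin{assumption}\label{A2}
The eigenvalues $\lambda_1,\lambda_2,\lambda_3$ of $\sA$ are real and distinct, with $\lambda_3\neq0$ and $\lambda_j/\lambda_3<1$ for $j=1,2$. The spaces $W(\lambda_3)$ and $W(\lambda_1)\oplus W(\lambda_2)$ meet $\mathcal P_+$, while $W(\lambda_1)$ and $W(\lambda_2)$ do not.
\end{assumption}

Under either assumption, \eqref{eq:ODE} has a conserved quantity, in general not a polynomial, which gives $\sup_t|\varphi(t)|\lesssim\inf_t|\varphi(t)|$. It is proved in \cite{MSU2} that, as a consequence, the solution to \eqref{eq:NLS} is global and is asymptotically described by \eqref{eq:ODE} if $\|u_0\|_{L^2}+\|xu_0\|_{L^2}$ is small. One would like to know whether such a quantity can take the place of the mass for large data as well. By scaling, this is the same as asking about small data without the weight.

The blow-up results of this kind that we know of concern equations whose ODE already has unbounded solutions. For a single equation with nonlinear gain, the blow-up profile is a blow-up solution of the ODE \cite{CMZ}. The integrable system $F=-{}^t\!(u_1^2\ol{u_2},\ol{u_1}u_2^2)$ has explicit blow-up solutions with small $H^1$ norm \cite{Ge}; its reduced ODE has exponentially growing solutions, and the mass of small localized solutions can grow polynomially \cite{MSU3}. For parabolic systems it is known that diffusion can cause blow-up which is absent from the ODE \cite{MNY,We}. We show that dispersion can do the same in \eqref{eq:NLS}.

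\subsection{The resonant ODE system}
Our criterion applies to $N$-component systems with complex coefficients. Let $F(z)=\mathcal T(z,z,z)$, where $\mathcal T:(\C^N)^3\to\C^N$ is complex linear and symmetric in the first two variables and antilinear in the third. Define the matrix $M(z)$ by $M(z)w=2\mathcal T(z,w,z)$, that is, $M(z)=(\pt F_j/\pt z_k)_{j,k}$. For $A=(A_1,\dots,A_J)\in(\C^N)^J$ we write $M(A)=\sum_jM(A_j)$. The amplitudes of $J$ overlapping waves with well separated frequencies obey the \emph{resonant ODE system}
\begin{equation}\label{eq:res}
 i\pt_tA_j=G_j(A):=F(A_j)+\sum_{k\ne j}M(A_k)A_j,\qquad 1\le j\le J
\end{equation}
(cf.\ \cite{CDS}). For $J=1$ this is \eqref{eq:ODE}.

\begin{assumption}\label{A3}
For some $J$, the system \eqref{eq:res} has a solution $A$ on $\R$ such that
\begin{itemize}
\item[(i)] $|A(t)|\le C(1+|t|)^{-1/2}$ for all $t\in\R$;
\item[(ii)] every eigenvalue of $M(A(0))$ has positive imaginary part.
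\end{itemize}
\end{assumption}

For the nonlinearities \eqref{eq:F} we verify this under a condition on the matrix part.

\begin{assumption}\label{A4}
One has $\det\sA\ne0$ and $\tr\sA\ne0$. Moreover, after a real linear change of the unknown, $a_{13}=0$ and $a_{12}(a_{12}-2a_{23})<0$.
\end{assumption}

The second condition says that \eqref{eq:ODE} has an exponentially unstable periodic solution $e^{-i\omega t}z$ with $z\in\R^2$.

\begin{theorem}\label{thm:ODE}
If $\sA$ satisfies Assumption \ref{A4}, then some system with matrix part $\sA$ satisfies Assumption \ref{A3} with $J=2$. If in addition $a_{22}=a_{11}+a_{33}$ and $a_{11}\ne0$ in the coordinates of Assumption \ref{A4}, then Assumption \ref{A3} holds in a neighborhood of this system in $\R^{12}$.
\end{theorem}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $N\ge1$ and suppose that $F$ satisfies Assumption \ref{A3}. Then, for every $s\ge0$, the blow-up data which belong to $\mathcal S(\R)$ are dense in $H^s(\R)$. Moreover, the data whose solutions exist and are bounded in $L^2$ on $[0,\infty)$ form a meagre subset of $H^s(\R)$.
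\end{theorem}

\begin{theorem}\label{thm:open}
There are nonempty open sets $\mathcal O_1,\mathcal O_2\subset\R^{12}$ such that the systems in $\mathcal O_1$ satisfy Assumption \ref{A1}, those in $\mathcal O_2$ satisfy Assumption \ref{A2}, and the conclusion of Theorem \ref{thm:main} holds for all of them.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For these systems, each of the global solutions obtained in \cite{MSU2} can be made to blow up by an arbitrarily small $L^2$ perturbation of its datum.
\item If $f$ is a blow-up datum, so is $\lambda f(\lambda x)$. Hence there are blow-up data for which $\|u_0\|_{H^s}+\||x|^\theta u_0\|_{L^2}$ is arbitrarily small, for any $s\ge0$ and $0\le\theta<1/2$.
\item In Theorem \ref{thm:ODE} the potential is chosen depending on $\sA$. We do not know whether every system with $\det\sA\neq0$ has blow-up solutions. In particular, we do not decide the two concrete systems displayed in \cite{MSU2}.
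\end{enumerate}
\end{remark}

The mechanism is as follows. A packet made of $J$ rapidly oscillating waves follows \eqref{eq:res} at each point. By (i), it can grow by an arbitrarily large factor and then fade. We time the packet so that its peak travels together with a second, much lighter packet which crosses it. By (ii), the light packet is amplified exponentially during the crossing. It emerges as the early stage of a packet of the same kind, with a shorter time scale and a larger peak mass, and the process repeats. Each packet is exponentially small before it is amplified, so the initial datum is smooth.

Cascades in which each scale drives the next are known from fluid equations. See Tao \cite{Tao}, C\'ordoba--Mart\'inez-Zoroa \cite{CM}, the shell model of Palasek \cite{Pa}, and the recent constructions for the Euler equations by high-order wave packet expansions \cite{Zh,ABC}. Solving backward from the blow-up time goes back to Merle \cite{Me}.

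\subsection{Examples}
The matrix part of \eqref{eq:model} is
\[
 \sA=\begin{bmatrix}1&1&0\\6-k&2&1\\0&k&1\end{bmatrix}.
\]
Its eigenvalues are $1$, $4$, $-1$, with eigenvectors
\[
 \vec p_1={}^t\!(1,0,k-6),\qquad \vec p_2={}^t\!(1,3,k),\qquad \vec p_3={}^t\!(1,-2,k).
\]
All hypotheses of Theorem \ref{thm:ODE}, including the additional ones, hold for every $k$. For $k=7$ we have $\vec p_1,\vec p_3\in\mathcal P_+$, which is Assumption \ref{A1}. For $k=11/2$ the vectors $\vec p_1,\vec p_2$ lie outside $\ol{\mathcal P_+}$, while $\vec p_3$ and $5\vec p_1+\vec p_2={}^t\!(6,3,3)$ lie in $\mathcal P_+$. This is Assumption \ref{A2}. Since the eigenvalues are simple, these properties persist under small changes of $c$. Thus Theorem \ref{thm:open} follows from Theorems \ref{thm:ODE} and \ref{thm:main}.

The class of \cite{Ma} contains systems with blow-up too. Indeed, the matrix
\[
 \sA=\begin{bmatrix}0&1&0\\-2&0&1\\-1&1&1\end{bmatrix}
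\]
satisfies Assumption \ref{A4}, and ${}^t\!(1,0,1)\in\ker(\sA^2+1)\cap\mathcal P_+$.

\smallskip

In Section 2 we construct approximate solutions which describe one packet and one crossing. Theorem \ref{thm:main} is deduced from them in Section 3. Section 4, which is independent of the other two, contains the proof of Theorem \ref{thm:ODE}.

\section{Construction of approximate solutions}

In Sections 2 and 3 we suppose Assumption \ref{A3} and write
\[
 \cE(u)=i\pt_tu+\tfrac12\pt_x^2u-F(u).
\]

\subsection{Scales and phases}
Let $\sigma\ge6$ be a large constant and $\delta>0$ a small one. They are fixed below and depend only on $F$ and $A$. Put
\[
 D_n=n!,\qquad \Lambda_n=(D_1\cdots D_{n-1})^\sigma,\qquad R_n=\lfloor\Lambda_n^\delta\rfloor .
\]
The index $n$ is always large. We use freely that
\begin{equation}\label{eq:scales}
 \log D_n=o(\log R_n),\qquad \log\Lambda_n=o(D_n).
\end{equation}
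In particular, any fixed power of $D_n$ is at most $R_n$. In expressions $R_n^C$ the exponent $C$ never depends on $\delta$. Only finitely many such exponents occur, and we choose $\delta$ so that $R_n^C\le\Lambda_n^{1/16}$ for all of them. Define
\begin{gather*}
 t_n=-\sum_{m\ge n}D_m^2\Lambda_m^{-3},\qquad s_n=t_n-\Lambda_n^{-3},\\
 x_n(t)=\sum_{m<n}\Lambda_m^2(t-t_m),\qquad v_n=\sum_{m<n}\Lambda_m^2 .
\end{gather*}
The blow-up time will be $t=0$. The variables of the $n$-th packet are
\[
 \tau_n=\Lambda_n^3(t-t_n),\qquad y_n=\Lambda_n(x-x_n(t)).
\]
They are related by
\begin{equation}\label{eq:change}
 \tau_{n+1}=D_n^{3\sigma}(\tau_n-D_n^2),\qquad y_{n+1}=D_n^\sigma(y_n-\tau_n).
\end{equation}
The time $s_n$ corresponds to $\tau_n=-1$, and $D_n^2-1\le\tau_n\le2D_n^2$ for $t\in[s_{n+1},0]$. In the rest of this section we omit the index $n$ from $D,\Lambda,R,\tau,y$.

Let $\omega_j=2^{1/\pi_j}$, where $\pi_1,\dots,\pi_J$ are distinct odd primes. The products $\omega_i\omega_j$ $(i\le j)$ are linearly independent over $\mathbb Q$, and so are the $\omega_j$. The phases of the packets $n$ and $n+1$ are
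\[
 \phi_j=\xi_jx-\tfrac12\xi_j^2t\quad(1\le j\le2J),
\]
where, for $1\le j\le J$,
\[
 \xi_j=v_n+\Lambda_n^{7/4}\omega_j,\qquad \xi_{J+j}=v_{n+1}+\Lambda_{n+1}^{7/4}\omega_j .
\]
We let $l=(l',l'')\in\Z^J\times\Z^J$ range over the vectors with $\sum l_j=1$, and put $|l|=\sum|l_j|$. A \emph{profile} is a finite family $U=(U_l(\tau,y))_l$ of $\C^N$-valued functions. It represents the function $u=\Lambda^{3/2}\sum_lU_le^{il\cdot\phi}$. We have $\cE(u)=i\Lambda^{9/2}\sum_lE_l(U)e^{il\cdot\phi}$ with
\begin{gather*}
 E_l(U)=\Big(\pt_\tau+\nu_l\pt_y-\frac i{2\Lambda}\pt_y^2+i\Omega_l\Big)U_l+i\sum_{l^1+l^2-l^3=l}\mathcal T(U_{l^1},U_{l^2},U_{l^3}),\\
 \nu_l=\Lambda^{-2}(l\cdot\xi-v_n),\qquad \Omega_l=\tfrac12\Lambda^{-3}\Big((l\cdot\xi)^2-\sum_jl_j\xi_j^2\Big).
\end{gather*}
For the unit vectors $l=e_j$ one has $\Omega_l=0$. We split a profile as $U=(a,b,w)$, where $a=(U_{e_j})_{j\le J}$, $b=(U_{e_{J+j}})_{j\le J}$, and $w$ consists of the other components. The first two parts of $E(U)$ are
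\begin{equation}\label{eq:struct}
\begin{aligned}
 &\pt_\tau a+iG(a)+iM(b)a+\cdots,\\
 &(\pt_\tau+\pt_y)b+iG(b)+iM(a)b+\cdots .
\end{aligned}
\end{equation}
Here the matrices act on each of the $J$ entries. The dots stand for first and second $y$-derivatives of $a,b$ with constant coefficients $O(R\Lambda^{-1/4})$, and for cubic terms with a factor from $w$.

\begin{lemma}\label{lem:div}
If $|l|\le R$ and $l$ is not one of the $e_j$, then $|\Omega_l|\ge R^{-C}\Lambda^{1/2}$.
\end{lemma}

\begin{proof}
Put $m=\sum l''_j$, $d=D^{7\sigma/4}$, $\alpha=\Lambda^{-1/4}l'\cdot\omega$ and $\beta=d\Lambda^{-1/4}l''\cdot\omega$. Since $\Omega_l$ does not change when $v_n$ is subtracted from all $\xi_j$,
\begin{gather*}
 2\Lambda^{-1}\Omega_l=m(m-1)+2m\alpha+2(m-1)\beta+\rho,\\
 \rho=(\alpha+\beta)^2-\Lambda^{-1/2}\sum_j(l_j'+d^2l_j'')\omega_j^2=O(R^4\Lambda^{-1/2}).
\end{gather*}
By Liouville's inequality for algebraic numbers, a nontrivial integer combination of the $\omega_j$, or of the $\omega_i\omega_j$, with coefficients at most $2R^2$ has modulus at least $R^{-C}$.

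If $m\ne0,1$, the first term dominates. If $m=0$ and $l''\ne0$, then $|\beta|\ge R^{-C}\Lambda^{-1/4}$ dominates. If $m=1$ and $l'\ne0$, the same is true of $\alpha$. If $l''=0$, the right side equals $\Lambda^{-1/2}((l'\cdot\omega)^2-\sum l_j'\omega_j^2)$. The coefficients $l_j'(l_j'-1)$ and $2l_i'l_j'$ do not all vanish, because $l'$ is not a unit vector. The case $l'=0$ is the same.
\end{proof}

\subsection{Gevrey norms}
For a smooth function $f$ on a given region put
\[
 \|f\|_\lambda=\sum_{m\ge0}\frac{\lambda^m}{(m!)^2}\sup|d^mf|,\qquad [f]_\lambda=\|f\|_\lambda-\sup|f|,
\]
where $|d^mf|$ is the multilinear norm of the $m$-th differential. Then $\|fg\|_\lambda\le\|f\|_\lambda\|g\|_\lambda$, and for $\lambda'<\lambda$
\begin{equation}\label{eq:cauchy}
 [f]_{\lambda'}\le\frac{\lambda'}{\lambda}[f]_\lambda,\qquad
 \|\pt f\|_{\lambda'}\le\frac{C\lambda}{(\lambda-\lambda')^2}\|f\|_\lambda .
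\end{equation}
For profiles we set $\|U\|_\lambda=\sum_le^{|l|}\|U_l\|_\lambda$, so that the cubic term of $E$ is a bounded trilinear map. We also use these norms with a weight inside the suprema. Then \eqref{eq:cauchy} still holds, and in a product the weight may be put on any one factor.

\begin{lemma}\label{lem:tools}
\textup{(1)} Let $\lambda_k=(1-\frac k{4R})\lambda$, and let $\|\cdot\|_\lambda$ be norms which are nondecreasing in $\lambda$. Let $0\in\mathcal B_0\subset\mathcal B_1\subset\cdots$, where $\mathcal B_k$ lies in the unit ball of $\|\cdot\|_{\lambda_k}$ and is equipped with this norm. Suppose that $\Psi$ maps $\mathcal B_k$ to $\mathcal B_{k+1}$ with Lipschitz constant $1/3$ for $0\le k\le R$. Then $W=\Psi^R(0)$ satisfies $\|W-\Psi(W)\|_{\lambda/2}\le3^{-R}$.

\textup{(2)} Let $L=\pt+B$, where $\pt$ is a constant vector field and $B$ is a matrix function. Let $S$ be a closed set. Suppose that, for $f$ in a class closed under differentiation,
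\[
 \sup|f|\le\kappa_1\sup|g_1|+\kappa_2\sup|g_2|
\]
whenever $Lf=g_1+g_2$ with $g_1$ supported in $S$. If $2\kappa_2[B]_\lambda\le1$, then
\[
 \|f\|_\lambda\le2\kappa_1\|g_1\|_\lambda+2\kappa_2\|g_2\|_\lambda .
\]
The same holds with a weight on $f,g_1,g_2$.
\end{lemma}

\begin{proof}
For (1), induction gives $\|\Psi^{k+1}(0)-\Psi^k(0)\|_{\lambda_{k+1}}\le3^{-k}$. For (2), differentiate the equation and add the terms with derivatives of $B$ to $g_2$. Each partial sum $\Sigma$ of $\|f\|_\lambda$ then satisfies $\Sigma\le\kappa_1\|g_1\|_\lambda+\kappa_2\|g_2\|_\lambda+\kappa_2[B]_\lambda\Sigma$.
\end{proof}

By \eqref{eq:cauchy}, one derivative costs a factor $CR^2/\lambda$ in passing from $\lambda_k$ to $\lambda_{k+1}$. Sizes and Lipschitz constants in the next two proofs refer to this pair of norms.

\subsection{One packet}
Take a cutoff $0\le\chi\le1$ supported in $[0,D+1]$ and equal to $1$ on $[1,D]$. Like all cutoffs below, it is of Gevrey class $2$, with $\|\chi\|_{\lambda}\le C$ for some $\lambda>0$ independent of $n$. Put
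\[
 a^0(\tau,y)=\chi(y)A\big(\chi(y)^2(\tau-y)\big).
\]
By homogeneity $\pt_\tau a^0+iG(a^0)=0$, and Assumption \ref{A3}(i) gives
\begin{equation}\label{eq:a0}
 |a^0(\tau,y)|\le C(1+|\tau-y|)^{-1/2}.
\end{equation}
As a bounded solution of a polynomial ODE, $A$ satisfies $\sup|A^{(m)}|\le C^{m+1}m!$. Taylor expansion therefore yields $[A\circ g]_\lambda\le C\sum_{m\ge1}(C[g]_\lambda)^m$ for real-valued $g$. Hence
\begin{equation}\label{eq:a0G}
 [a^0]_{1/R}\le CK/R\qquad\text{on }\ |\tau|\le K:=D^{3\sigma+3}.
\end{equation}
By \eqref{eq:change}, the interval $t\in[s_{n-1},0]$ is contained in $|\tau|\le K-1$.

The principal linear operator is
\[
 \cL(a,b,w)=\big(\pt_\tau a+iG'(a^0)a,\ (\pt_\tau+\pt_y)b+iM(a^0)b,\ (i\Omega_lw_l)_l\big),
\]
where $G'$ is the real differential. We denote by $\Pi$ the restriction of a profile to $|l|\le R$.

\begin{proposition}\label{prop:packet}
There is a profile $P_n=(a^0+a,0,w)$, defined for $t\in[s_{n-1},0]$, supported in $0\le y\le D+1$ and having only components with $l''=0$ and $|l|\le R$, such that
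\begin{equation}\label{eq:Pn}
 \|a\|_{1/(2R)}+\Lambda^{1/4}\|w\|_{1/(2R)}\le\Lambda^{-1/8}.
\end{equation}
The function $p_n$ represented by $P_n$ satisfies $\|\cE(p_n)(t)\|_{L^2}\le e^{-R/2}$.
\end{proposition}

\begin{proof}
We work on $|\tau|\le K$ with profiles $W=(a,0,w)$ which have the stated support and components and vanish near $\tau=-K$. The operator $\cL$ is invertible on this class. By \eqref{eq:a0}, $\int_{-K}^K|a^0|^2d\tau\le C\log K$. Thus Gronwall's inequality bounds the first part of $\cL^{-1}$ by $K^C$ in the supremum norm. By \eqref{eq:a0G} and Lemma \ref{lem:tools}(2), it is bounded by $2K^C\le R$ in $\|\cdot\|_\lambda$ for $\lambda\le1/R$. The third part is bounded by $R^C\Lambda^{-1/2}$, by Lemma \ref{lem:div}.

Let $\psi(\tau)$ be a cutoff which vanishes near $-K$ and equals $1$ for $\tau\ge1-K$. Set
\[
 \cN(W)=\cL W-\Pi E\big((a^0,0,0)+W\big),\qquad \Psi(W)=\cL^{-1}\big(\psi\cN(W)\big).
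\]
We use the norms $\|a\|_{\lambda_k}+\Lambda^{1/4}\|w\|_{\lambda_k}$ with $\lambda=1/R$, and the balls of radius $\Lambda^{-1/8}$. By \eqref{eq:struct}, the first part of $\cN$ consists of terms which are at least quadratic in $a$ and of the terms denoted by dots. It has size at most $R^C\Lambda^{-1/4}$ and Lipschitz constant at most $R^C\Lambda^{-1/8}$. The third part does not contain $\Omega_l$, so its size and Lipschitz constant are at most $R^C$. Hence $\Psi$ has size at most $R^C\Lambda^{-1/4}$ and Lipschitz constant at most $R^C\Lambda^{-1/8}$, and Lemma \ref{lem:tools}(1) applies.

Let $W=\Psi^R(0)$ and $P_n=(a^0,0,0)+W$. Where $\psi=1$, we have
\[
 \Pi E(P_n)=\cL(W-\Psi(W))=O(\Lambda^23^{-R}).
\]
Because of the factor $e^{|l|}$ in the norm, the components of $E(P_n)$ with $|l|>R$ have sum $O(e^{-R})$. This proves the last claim.
\end{proof}

The correction in \eqref{eq:Pn} is smaller than any negative power of $D$. Therefore \eqref{eq:a0} gives $|p_n|\le C\Lambda_n^{3/2}$ and
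\begin{equation}\label{eq:pint}
 \int_{s_{n-1}}^{s_n}\|p_n\|_{L^\infty}^2dt\le C\log D_n,\qquad \int_{s_n}^0\|p_n\|_{L^\infty}^2dt\le CD_n .
\end{equation}
By Assumption \ref{A3}(ii), $A$ never vanishes. On $1\le y\le2$ the waves $a_j^0e^{i\phi_j}$ are orthogonal in $L^2(dy)$ up to $O(\Lambda^{-3/4})$, by one integration by parts. Hence
\begin{equation}\label{eq:plow}
 \|p_n(s_n)\|_{L^2}\ge\Lambda_n/C .
\end{equation}

\subsection{Crossing of two packets}
By Assumption \ref{A3}(ii), there are $\gamma>0$ and a Hermitian inner product on $\C^N$ such that
\begin{equation}\label{eq:gamma}
 \Re\langle-iM(A(0))z,z\rangle\ge3\gamma\langle z,z\rangle\qquad(z\in\C^N).
\end{equation}
The next proposition shows that an exponentially small change of $p_n(s_n)$ creates the packet $p_{n+1}$.

\begin{proposition}\label{prop:cross}
There is a smooth function $g_n$ on $[s_n,0]\times\R$, supported in $y_n\ge-1$, with the following properties.
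\begin{enumerate}
\item $\|\cE(g_n)(t)\|_{L^2}\le e^{-R_n/3}$.
\item $\|g_n(s_n)-p_n(s_n)\|_{L^2}\le e^{-\gamma D_n/2}$.
\item For $t\ge s_{n+1}$ one has $g_n=r_n+p_{n+1}$, where $r_n$ is supported in $0\le y_n\le D_n+1$ and $|r_n|\le C\Lambda_n^{3/2}$. As a function of $x$, $r_n(0)$ satisfies $\|r_n(0)\|_{\Lambda_n^{-3}}\le\Lambda_n^2$.
\item $\int_{s_n}^{s_{n+1}}\|g_n\|_{L^\infty}^2dt\le CD_n$ and $\int_{s_n}^0\|g_n\|_{L^\infty}^2dt\le CD_{n+1}$.
\item For every $k$, $\|p_n(t)\|_{H^k}+\|g_n(t)\|_{H^k}\le C_k\Lambda_n^{C_k}$. The supports of $p_n(t)$ and $g_n(t)$ lie in a compact interval $I_*$ independent of $n$ and $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prescribe the old packet before the crossing and the new packet after it. The proof has four steps.

{\bf Step 1}. We set up the problem. Let $Q$ be the profile of $p_{n+1}$ in the variables $(\tau,y)=(\tau_n,y_n)$. It is $D^{3\sigma/2}P_{n+1}$, composed with \eqref{eq:change} and reindexed so that $l'=0$. It is supported in the strip $0\le y-\tau\le h$, where
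\[
 h=(D_{n+1}+1)D^{-\sigma}\le D^{2-\sigma}.
\]
From now on all norms are taken on the region $t\in[s_n,0]$, $y\le D+2$, with $\lambda\le R^{-3}$. Write $Q=(0,b^0,w^0)$. On the support of $Q$ in this region we have $\tau\le D+2$, hence $\tau_{n+1}\le-D^{3\sigma+2}/2$. Thus \eqref{eq:a0} and \eqref{eq:Pn} give $|b^0|\le C/D$. Since $4D^{3\sigma}R_{n+1}\le R^2$, we also have $\|Q\|_{R^{-2}}\le CD^{3\sigma/2}$. Using \eqref{eq:cauchy} and \eqref{eq:Pn}, we get
\begin{equation}\label{eq:Q}
 \|b^0\|_\lambda\le C/D,\qquad \|w^0\|_\lambda\le R\Lambda^{-3/8}.
\end{equation}

Let $\zeta(y)$ be a cutoff which vanishes for $y\le D+1$ and equals $1$ for $y\ge D+2$. We look for the profile of $g_n$ in the form $P_n+\zeta Q+W$, and put
\[
 \widetilde E(W)=E(P_n+\zeta Q+W)-E(P_n)-\zeta E(Q).
\]
Define
\[
 S'=\{0\le y\le D+1,\ y-\tau\le h\},\qquad S''=\{y\le D+2,\ 0\le y-\tau\le h\}.
\]
We call $W$ \emph{admissible} if $W_l$ is supported in $S'$ whenever $l'\ne0$, and in $S''$ whenever $l''\ne0$.

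If $W$ is admissible, so is $\widetilde E(W)$. Indeed, $\widetilde E(W)$ vanishes for $y-\tau>h$ and for $y>D+2$. A term with $l'\ne0$ has a factor with $l'\ne0$, so it is supported in $0\le y\le D+1$. Likewise a term with $l''\neq0$ is supported in $0\le y-\tau\le h$.

We measure admissible profiles in the norm $\|\cdot\|_\lambda^*$ with weight $e^{\gamma(D+2-y)}\ge1$. Every term of $\widetilde E(W)$ either has a factor from $W$ or is supported in $D+1\le y\le D+2$, where the weight is bounded. So the weight causes no loss in the estimates of $\widetilde E(W)$.

{\bf Step 2}. We invert $\cL$ on admissible profiles with $|l|\le R$. The equation for $a$ is solved forward in $\tau$ with zero data at $\tau=-1$. This preserves the support $S'$. For each $y$ we have $\int_{-1}^{2D^2}|a^0|^2d\tau\le C\log D$, and the section of $S''$ has length at most $h$. Gronwall's inequality and Lemma \ref{lem:tools}(2) give a constant $C_0\ge1$, \emph{independent of $\sigma$}, such that
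\begin{equation}\label{eq:lina}
 \|a\|_\lambda^*\le D^{C_0}\big(h\|f_1\|_\lambda^*+\|f_2\|_\lambda^*\big)
\end{equation}
if $\pt_\tau a+iG'(a^0)a=f_1+f_2$ with $f_1$ supported in $S''$. We now fix $\sigma=4C_0+2$, so that $h\le D^{-4C_0}$.

The equation $(\pt_\tau+\pt_y)b+iM(a^0)b=f$ is solved backward along the lines $y-\tau=\text{const}$, with zero data at $y=D+2$. This preserves the support $S''$. On $S''\cap\{1\le y\le D\}$ we have $a^0=A(0)+O(h)$, so \eqref{eq:gamma} holds for $M(a^0)$ with $2\gamma$ in place of $3\gamma$. The rest of each line has bounded length. Hence, along each line,
\[
 |b(y)|\le C\int_y^{D+2}e^{-2\gamma(y'-y)}|f(y')|\,dy'.
\]
By Lemma \ref{lem:tools}(2),
\begin{equation}\label{eq:linb}
 \|b\|_\lambda^*\le C\|f\|_\lambda^* .
\end{equation}
The third part of $\cL^{-1}$ is again bounded by $R^C\Lambda^{-1/2}$.

{\bf Step 3}. We iterate. Let $\cN(W)=\cL W-\Pi\widetilde E(W)$ and $\Psi=\cL^{-1}\cN$. We use the norms $\|a\|_{\lambda_k}^*+\|b\|_{\lambda_k}^*+\Lambda^{1/4}\|w\|_{\lambda_k}^*$ with $\lambda=R^{-3}$. Let $\mathcal B_k$ consist of the admissible $W=\Pi W=(a,b,w)$ with
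\begin{equation}\label{eq:ball}
 \|a\|_{\lambda_k}^*\le D^{-2C_0},\qquad \|b\|_{\lambda_k}^*\le D^{-1/2},\qquad \|w\|_{\lambda_k}^*\le\Lambda^{-3/8}.
\end{equation}
By \eqref{eq:struct}, \eqref{eq:Pn} and \eqref{eq:Q}, the first two parts of $\cN(W)$ are
\begin{align*}
 &-iM(b)(a^0+a)-i\big[G(a^0+a)-G(a^0)-G'(a^0)a\big],\\
 &-\zeta'b^0-i\big[G(\zeta b^0+b)-\zeta G(b^0)\big]-i\big[M(a^0+a)-M(a^0)\big]b,
\end{align*}
up to terms whose size and Lipschitz constant are at most $R^C\Lambda^{-1/8}$. Note that $M(b)(a^0+a)$ is supported in $S''$.

By \eqref{eq:lina}, the first part of $\Psi$ has size at most $CD^{-3C_0}$ and Lipschitz constant at most $CD^{-C_0}$. By \eqref{eq:linb}, the second part has size at most $CD^{-1}$ and Lipschitz constant at most $CD^{-1/2}$. The third part of $\cN$ does not contain $\Omega_l$, so its contribution to the size and Lipschitz constant of $\Psi$ is at most $R^C\Lambda^{-1/4}$. Thus Lemma \ref{lem:tools}(1) applies. We take $W=\Psi^R(0)$ and let $g_n$ be the function represented by $P_n+\zeta Q+W$.

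{\bf Step 4}. We check the properties. We have
\[
 \cE(g_n)=\cE(p_n)+\zeta\cE(p_{n+1})+i\Lambda^{9/2}\sum_l\widetilde E_l(W)e^{il\cdot\phi}.
\]
As in Proposition \ref{prop:packet}, the last term is $O(\Lambda^Ce^{-R})$. This gives (1).

At $\tau=-1$ the section of $S'$ is empty, that of $S''$ lies in $-1\le y\le0$, and $\zeta Q=0$. The weight therefore gives $\sum_l|W_l|\le e^{-\gamma D}$ there, and (2) follows from \eqref{eq:scales}.

For $t\ge s_{n+1}$ the section of $S''$ is empty and $\zeta Q=Q$. So $r_n$ is represented by $P_n+W$, which has norm at most $C$ for $\lambda=R^{-3}/2$. Since $|l\cdot\xi|\le CR\Lambda^2$, we obtain (3).

By \eqref{eq:ball}, the contribution of $W$ to the integrals in (4) is at most $CD^2\cdot D^{-1}$. Thus (4) follows from \eqref{eq:pint}. Finally, (5) follows from the bounds on the profiles and from $\sum_mD_m^2\Lambda_m^{-1}<\infty$.
\end{proof}

By \eqref{eq:change}, if $t\ge s_{m+1}$ and $y_{m+1}\ge-1$, then $y_m\ge\tau_m-1>D_m+2$. It follows by induction that, for $t\in[s_n,0]$, the sets
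\begin{equation}\label{eq:disj}
 \{-1\le y_m\le D_m+2\}\quad(m<n,\ m\text{ large}),\qquad\{y_n\ge-1\}
\end{equation}
are pairwise disjoint. In particular, $r_m$ and $p_{m+1}$ have disjoint supports, so $r_m$ inherits the bounds (1) and (5) from $g_m$.

\section{Blow-up of the solution}

Put $\|f\|_{\Sigma^k}=\|f\|_{H^k}+\|x^kf\|_{L^2}$. For Schwartz solutions and $t,t'\in[-1,0]$ we have the standard estimate
\begin{equation}\label{eq:tame}
 \|u(t)\|_Y\le C_k\exp\Big(C_k\Big|\int_{t'}^t\|u\|_{L^\infty}^2\,dt''\Big|\Big)\|u(t')\|_Y,\qquad Y=H^k\text{ or }\Sigma^k .
\end{equation}
It follows from $\|\Gamma^kF(u)\|_{L^2}\le C_k\|u\|_{L^\infty}^2\|\Gamma^ku\|_{L^2}$ for $\Gamma=\pt_x$ and $\Gamma=x+it\pt_x$. This is the Gagliardo--Nirenberg inequality, combined with gauge invariance in the second case. We also use the interpolation inequality $\|f\|_{H^k}^2\le C\|f\|_{L^2}\|f\|_{H^{2k}}$ and its analogue for $\Sigma^k$.

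\begin{lemma}\label{lem:stab}
There is $C_1>0$ with the following property. Let $I\subset[-1,0]$ be a compact interval, $t'\in I$, $V\in C^1(I;\mathcal S)$, and let $u$ be a solution with $u(t')\in\mathcal S$. Put
\begin{gather*}
 S=1+\int_I\|V\|_{L^\infty}^2dt,\qquad L=1+\|u(t')\|_{H^1}+\sup_I\|V\|_{H^1},\\
 \eps=\|u(t')-V(t')\|_{L^2}+\sup_I\|\cE(V)\|_{L^2}.
\end{gather*}
If $e^{C_1S}L\eps<1$, then $u$ exists on $I$ and satisfies
\[
 \|u-V\|_{L^2}+\|u-V\|_{L^\infty}^2\le e^{C_1S}L\eps .
\]
\end{lemma}

\begin{proof}
As long as $\|u-V\|_{L^\infty}\le1$, we have $\int\|u\|_{L^\infty}^2dt\le2S$. The $L^2$ energy estimate then gives $\|u-V\|_{L^2}\le e^{CS}\eps$, and \eqref{eq:tame} gives $\|u-V\|_{H^1}\le e^{CS}L$. Since $\|f\|_{L^\infty}^2\le2\|f\|_{L^2}\|f\|_{H^1}$, a continuity argument finishes the proof.
\end{proof}

Let $n_0$ be so large that Section 2 applies for $n\ge n_0$ and $s_{n_0}\ge-1$. Let $Z(x)$ be a function with compact support disjoint from $I_*$ and with $\|Z\|_\lambda<\infty$ for some $\lambda>0$. For $n\ge n_0$, let $u^{(n)}$ be the solution with the final value
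\[
 u^{(n)}(0)=Z+\sum_{n_0\le m<n}r_m(0)+p_n(0).
\]

\begin{proposition}\label{prop:step}
For all sufficiently large $n\ge n_0$, the solutions $u^{(n)}$ and $u^{(n+1)}$ exist on $[s_n,0]$, and
\begin{gather}
 \|u^{(n+1)}(s_n)-u^{(n)}(s_n)\|_{L^2}\le e^{-\gamma D_n/3},\qquad \|u^{(n)}(s_n)\|_{L^2}\ge\Lambda_n/C,\label{eq:st1}\\
 \int_{s_n}^{s_{n+1}}\|u^{(n+1)}\|_{L^\infty}^2dt\le CD_n,\label{eq:st2}\\
 \|u^{(n)}(s_n)\|_Y+\|u^{(n+1)}(s_n)\|_Y\le C_k\Lambda_n^{C_k}\qquad(Y=H^k\text{ or }\Sigma^k).\label{eq:st3}
\end{gather}
The lower bound on $n$ and the constants do not depend on $n_0$. Apart from the constants for $\Sigma^k$, they do not change when $Z$ is translated.
\end{proposition}

\begin{proof}
Call $m\in[n_0,n)$ \emph{old} if $R_m<D_n^3$, and \emph{recent} otherwise. For old $m$ the function $r_m$ is not accurate enough, and we replace it. Put
\[
 f=Z+\sum_{m\text{ old}}r_m(0).
\]
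For old $m$ we have $\Lambda_m\le(2D_n^3)^{1/\delta}$. By Proposition \ref{prop:cross}(3), $\|f\|_\lambda\le D_n^C$ for some $\lambda\ge D_n^{-C}$. On the other hand, $|s_n|\le3D_n^2\Lambda_n^{-3}$ is smaller than any negative power of $D_n$. Hence Lemma \ref{lem:tools}(1), with $D_n^3$ in place of $R$, applies to
\[
 \Psi(W)(t)=\int_0^t\Big(\frac i2\pt_x^2(f+W)-iF(f+W)\Big)dt'
\]
on the unit balls of the norms $\sup_{t\in[s_n,0]}\|W(t)\|_{\lambda_k}$. With the resulting $W$, the function $r=f+\Psi(W)$ is supported in the support of $f$ and satisfies
\[
 r(0)=f,\qquad\|r(t)\|_{\lambda/2}\le D_n^C,\qquad\|\cE(r)(t)\|_{L^2}\le e^{-D_n^3}.
\]

Now define on $[s_n,0]$
\[
 V=r+\sum_{m\text{ recent}}r_m+p_n,\qquad \widetilde V=r+\sum_{m\text{ recent}}r_m+g_n .
\]
For old $m$ and fixed $x$, the variable $y_m$ changes by at most $\Lambda_mv_m|s_n|\le1$ on this interval. So, by \eqref{eq:disj}, the summands of $V$ have disjoint supports, and so do those of $\widetilde V$. Therefore $\cE(V)$ and $\cE(\widetilde V)$ are at most $e^{-D_n^3/4}$ in $L^2$.

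Since $\Lambda_{n-1}^3|s_n|\le1$, the summands $r$ and $r_m$ contribute $O(1)$ to $\int\|V\|_{L^\infty}^2dt$ and to $\int\|\widetilde V\|_{L^\infty}^2dt$. Also $V(0)=u^{(n)}(0)$ and $\widetilde V(0)=u^{(n+1)}(0)$. Lemma \ref{lem:stab}, with $S\le CD_{n+1}$ and $L\le\Lambda_n^C$, shows that both solutions exist on $[s_n,0]$ and that
\[
 \|u^{(n)}-V\|_{L^2\cap L^\infty}+\|u^{(n+1)}-\widetilde V\|_{L^2\cap L^\infty}\le e^{-D_n^2}.
\]
Thus \eqref{eq:st1} and \eqref{eq:st2} follow from Proposition \ref{prop:cross} and \eqref{eq:plow}.

By \eqref{eq:tame}, the two differences are at most $C_ke^{C_kD_{n+1}}$ in $H^{2k}$ and in $\Sigma^{2k}$. Since $D_{n+1}=o(D_n^2)$, interpolation shows that they are bounded in $H^k$ and in $\Sigma^k$. As $V$ and $\widetilde V$ obey the bound in \eqref{eq:st3}, so do the solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a large $n_0$ and take $t_*=s_{n_0}$ as the initial time. It is enough to prove density in $H^k$ for integers $k\ge1$.

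{\bf Step 1}. We pass to the limit $n\to\infty$. Put $I_n=\int_{t_*}^{s_n}\|u^{(n)}\|_{L^\infty}^2dt$ and consider the statement
\begin{equation}\label{eq:ind}
 u^{(n)}\text{ exists on }[t_*,0]\quad\text{and}\quad I_n\le D_n/\sqrt n .
\end{equation}
Suppose that \eqref{eq:ind} holds for a sufficiently large $n$. We apply Lemma \ref{lem:stab} on $[t_*,s_n]$ with $V=u^{(n)}$ and $t'=s_n$. By \eqref{eq:tame}, \eqref{eq:st3} and \eqref{eq:scales}, we have $e^{C_1S}L=e^{o(D_n)}$. In view of \eqref{eq:st1}, $u^{(n+1)}$ exists on $[t_*,s_n]$, and there
\begin{equation}\label{eq:diff}
 \|u^{(n+1)}-u^{(n)}\|_{L^2}+\|u^{(n+1)}-u^{(n)}\|_{L^\infty}^2\le e^{-\gamma D_n/4}.
\end{equation}
Together with \eqref{eq:st2}, this gives
\begin{equation}\label{eq:In}
 I_{n+1}\le2I_n+2+CD_n\le C'D_n\le D_{n+1}/\sqrt{n+1}.
\end{equation}
So \eqref{eq:ind} holds for all larger $n$. By \eqref{eq:tame}, \eqref{eq:st3} and interpolation, we deduce from \eqref{eq:diff} that
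\begin{equation}\label{eq:diffk}
 \sup_{[t_*,s_n]}\|u^{(n+1)}-u^{(n)}\|_Y\le C_ke^{-\gamma D_n/9}\qquad(Y=H^k\text{ or }\Sigma^k).
\end{equation}
Hence $u^{(n)}$ converges in $\mathcal S$, locally uniformly on $[t_*,0)$, to a solution $u$. By \eqref{eq:st1} and \eqref{eq:diff}, $\|u(s_n)\|_{L^2}\ge\Lambda_n/C-1\to\infty$. Thus $u(t_*)\in\mathcal S$ is a blow-up datum. The required size of $n$, and the constant in \eqref{eq:diffk} for $Y=H^k$, do not depend on $n_0$ or on translations of $Z$.

{\bf Step 2}. We treat $Z=0$. Since $I_{n_0}=0$, the statement \eqref{eq:ind} holds for $n=n_0$, and Step 1 applies. We denote the corresponding solutions by $u_*^{(n)}$. By \eqref{eq:diffk},
\[
 B_k:=\sup_n\|u_*^{(n)}(t_*)\|_{H^k}<\infty .
\]

{\bf Step 3}. We show that every $f\in\mathcal S$ lies within $H^k$-distance $B_k+1$ of a Schwartz blow-up datum. We may assume that the solution with value $f$ at time $t_*$ exists on $[t_*,0]$, since otherwise $f$ itself is a blow-up datum. Compactly supported Gevrey functions are dense in $H^k$. By continuous dependence, there is a solution $w$ on $[t_*,0]$ such that $w(0)$ is such a function and $\|w(t_*)-f\|_{H^k}\le1/3$.

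Take $Z=w(0,\cdot+x_0)$ with $x_0$ large. We first fix a large $n_1$ and then let $x_0\to\infty$. The function
\[
 V(t,x)=w(t,x+x_0)+u_*^{(n_1)}(t,x)
\]
satisfies $V(0)=u^{(n_1)}(0)$ and $\sup_{[t_*,0]}\|\cE(V)\|_{L^2}\to0$. By Lemma \ref{lem:stab}, \eqref{eq:tame} and interpolation, $u^{(n_1)}$ exists on $[t_*,0]$ for large $x_0$, and $u^{(n_1)}-V\to0$ in $C([t_*,0];H^k)$.

Applying \eqref{eq:In} to $u_*^{(n_1)}$, we get $I_{n_1}\le CD_{n_1-1}+C_w$, where $C_w$ depends only on $w$. So \eqref{eq:ind} holds for $n=n_1$ if $n_1$ was taken large. We may also assume that the sum of the $H^k$ bounds \eqref{eq:diffk} over $n\ge n_1$ is at most $1/3$. For large $x_0$, the blow-up datum given by Step 1 then satisfies $\|u(t_*)-f\|_{H^k}\le B_k+1$.

{\bf Step 4}. We conclude by scaling. The map $f\mapsto f^\lambda=\lambda f(\lambda\,\cdot)$ preserves blow-up data, and $\|f^\lambda\|_{H^k}\le\lambda^{1/2}\|f\|_{H^k}$ for $\lambda\le1$. Applying Step 3 to $f^{1/\lambda}$, we find a Schwartz blow-up datum within distance $\lambda^{1/2}(B_k+1)$ of $f$. Letting $\lambda\to0$ proves density.

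For each $m$, the set of data whose solutions exist and satisfy $\|u(t)\|_{L^2}\le m$ for all $t\ge0$ is closed in $H^s$, by the local theory in $L^2$. It has empty interior by what we have just proved. Hence the union of these sets over $m$ is meagre.
\end{proof}

\section{Analysis of the resonant ODE system}

We use the center manifold theorem in the following form \cite[Chapter 2]{HI}. Consider a smooth vector field in finite-dimensional variables $(z,p)$ which depends smoothly on a parameter $c$. Suppose that for $c=c^0$ the origin is an equilibrium, and that the linear part vanishes on the $z$-space and is hyperbolic on the $p$-space. Then, for any finite $k$ and for $c$ near $c^0$, there is a locally invariant $C^k$ graph $p=\Phi(z,c)$ which contains all equilibria near the origin, with $d_z\Phi(0,c^0)=0$. It can be chosen invariant under the isometric symmetries and reversing symmetries which preserve the splitting.

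\begin{proof}[Proof of Theorem \ref{thm:ODE}]
We look for a solution with a small wave $A_1$ and a large wave $A_2$ close to the direction $\mathbf e={}^t\!(1,0)$. Assumption \ref{A3} is invariant under linear changes of the unknown, and we are free to add potentials. There are five steps.

{\bf Step 1}. We normalize the system. By Assumption \ref{A4}, $c_7=0$. Adding multiples of $\rho_1u$ and $\cR u$ to $F$, we arrange that $c_2=0$ and $c_8=2c_1$. This means that $M(\mathbf e)$ is the scalar matrix $2c_1$. Put
\[
 \alpha=c_1-c_9=a_{12},\qquad\beta=c_1+c_9=a_{12}-2a_{23}.
\]
Then $\alpha\beta<0$, and hence $\alpha c_9<0$.

Passing to the unknown $(u_1+\theta u_2,u_2)$ preserves $M(\mathbf e)$ and $c_9$. It replaces $\sA$ by a similar matrix and $c_{10}$ by $c_{10}-2\theta\beta$. So we may assume $c_{10}=0$. Since $c_{10}=a_{22}-a_{11}-a_{33}$ and $c_3=-a_{11}$, under the additional hypothesis of the theorem this change is not needed and $c_3\ne0$.

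Next we add $\mu\rho_2u$, where $\alpha\mu<0$ and $|\mu|$ is large. This changes only $c_4$ and $c_{12}$, which both become $\mu+O(1)$. We call the resulting system $c^0$, and from now on $c_j$ denote its coefficients. For this system
\begin{equation}\label{eq:M}
 M(z)=2c_1\rho_1+\cR M_1+i\cI M_2+\rho_2M_3,
\end{equation}
where
\[
 M_1=\begin{bmatrix}c_3&c_5+\frac{c_4}2\\ \beta&c_{11}\end{bmatrix},\quad
 M_2=\begin{bmatrix}-c_3&c_5-\frac{c_4}2\\ \alpha&c_{11}\end{bmatrix},\quad
 M_3=\begin{bmatrix}c_4&2c_6\\0&2c_{12}\end{bmatrix}.
\]
Finally we add $\eps(\eta_1\cR-\eta_2\rho_1)u$. Up to a real scalar matrix, this changes $M(\mathbf e)$ by
\[
 \eps M_0,\qquad M_0=\begin{bmatrix}0&\eta_1\\0&\eta_2\end{bmatrix}.
\]
The numbers $\mu,\eta_1,\eta_2$ are chosen in Step 3. After that $\eps>0$ is taken small.

{\bf Step 2}. We reduce \eqref{eq:res}, with $J=2$, to a center manifold. Write
\[
 A_1=\sqrt r\,e^{-2ic_1s}z,\qquad A_2=\sqrt r\,e^{i\vartheta}\hat p,\qquad \hat p={}^t\!(1,p),\qquad ds=r\,dt,
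\]
and put $H=F(\hat p)+M(z)\hat p$. With ${}'=d/ds$, the system becomes $\vartheta'=-\Re H_1$, $r'=2r\Im H_1$ and
\begin{equation}\label{eq:zp}
 iz'=F(z)+\big(M(\hat p)-2c_1-i\Im H_1\big)z,\qquad ip'=H_2-pH_1 .
\end{equation}
The system \eqref{eq:zp} is invariant under $z\mapsto e^{i\theta}z$ and is reversed by complex conjugation. For $c=c^0$, with $\cR,\cI$ evaluated at $z$, we have
\[
 ip'=\beta(\Re p+\cR)+i\alpha(\Im p+\cI),\qquad \Im H_1=-c_3(\Im p+\cI),
\]
both up to $O(|p|^2+|p||z|^2)$. The linear part of \eqref{eq:zp} therefore vanishes in $z$ and has the real eigenvalues $\pm\sqrt{-\alpha\beta}$ in $p$. So, for all $c\in\R^{12}$ near $c^0$, there is a center manifold $p=\Phi(z,c)$ with
\[
 \Phi(e^{i\theta}z,c)=\Phi(z,c),\qquad\Phi(\ol z,c)=\ol{\Phi(z,c)}.
\]
For the systems of Step 1 the origin remains an equilibrium. Comparing quadratic terms in the invariance equation, we find
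\[
 \Phi=-\cR-i\cI+O(\eps|z|^2+|z|^4).
\]

Put $z=\sqrt\eps\,\tilde z$, and from now on evaluate $X$ and $\cI$ at $\tilde z$. On the center manifold we have $\Im H_1=O(\eps^2)$ and, modulo real scalar matrices,
\[
 M(\hat p)\equiv\eps(M_0-2\cR M_1-2i\cI M_2)+O(\eps^2).
\]
It follows that
\begin{equation}\label{eq:Mtot}
 r^{-1}M(A)\equiv\eps\big(M_0+\rho_2M_3-\cR M_1-i\cI M_2\big)+O(\eps^2).
\end{equation}
Using \eqref{eq:M} and $M(z)z=2F(z)$, we also obtain, modulo real multiples of $\tilde z$,
\[
 i\tilde z'\equiv\eps\big(-3F(\tilde z)+(M_0+2\rho_2M_3)\tilde z\big)+O(\eps^2).
\]
The quotient of $\{\tilde z\ne0\}$ by phase rotations is the three-dimensional manifold
\[
 \mathcal C=\{(X,\cI)\mid \cI^2=q(X),\ \rho_1+\rho_2>0\},\qquad q(X)=4\rho_1\rho_2-\cR^2 .
\]
In the time $\eps s$, the vector field induced on $\mathcal C$ converges as $\eps\to0$, with error $O(\eps)$ locally in $C^2$, jointly in the point and in $(\eta_1,\eta_2)$. For a real upper triangular matrix $K$, the equation $i\dot z=Kz$ gives $\dot X=\cI\;{}^t\!(K_{12},K_{22}-K_{11},0)$. Together with \eqref{eq:X}, this shows that the limit flow satisfies
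\begin{equation}\label{eq:lim}
 \dot X=\cI\,(\sB X+\vec\eta),\qquad\vec\eta={}^t\!(\eta_1,\eta_2,0),
\end{equation}
where
\[
 \sB=\begin{bmatrix}3c_3&-3c_5&c_6\\-3\alpha&3c_3-3c_{11}&c_4-3c_5+c_{12}\\0&3c_9&-3c_{11}\end{bmatrix}.
\]

{\bf Step 3}. We choose the parameters. In this step $O(\cdot)$ and $o(\cdot)$ refer to $|\mu|\to\infty$. The characteristic polynomial of $\sB$ is
\[
 \lambda^3+O(1)\lambda^2-(6c_9\mu+O(1))\lambda+18c_3c_9\mu+O(1).
\]
Since $c_9\mu>0$, there are two simple real eigenvalues $\pm\sqrt{6c_9\mu}\,(1+o(1))$, and the third is $o(|\mu|^{1/2})$. If $c_3\ne0$, then $\sB$ is invertible. Put
\[
 X_*={}^t\!\Big(-\frac\mu{3\alpha},\,\cR_*,\,1\Big),\qquad\cR_*=\frac{c_{11}}{c_9},\qquad\vec\eta=-\sB X_* .
\]
The third entry of $\vec\eta$ vanishes, as required, and
\[
 \eta_1=\frac{c_3\mu}\alpha+O(1),\qquad\eta_2=-3\mu+O(1),\qquad \cI_*^2:=q(X_*)=-\frac{4\mu}{3\alpha}+O(1)>0 .
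\]
Thus the limit flow has the two equilibria $(X_*,\pm\cI_*)$.

We evaluate the matrix in \eqref{eq:Mtot} at these points. It equals $K-i\cI M_2$, where $\cI=\pm\cI_*$ and $K=M_0+M_3-\cR_*M_1$. We have
\[
 K_{22}-K_{11}=-2\mu+O(1),\quad K_{12}=\Big(\frac{c_3}\alpha-\frac{\cR_*}2\Big)\mu+O(1),\quad K_{21}=-\beta\cR_* .
\]
The discriminant of $K-i\cI M_2$ is
\[
 \Delta=\big(K_{22}-K_{11}-i\cI(c_{11}+c_3)\big)^2+4\big(K_{12}-i\cI(c_5-\tfrac{c_4}2)\big)\big(K_{21}-i\cI\alpha\big).
\]
Since $(\beta-\alpha)\cR_*=2c_{11}$, we get
\begin{align*}
 \Re\Delta&=4\mu^2+2\alpha\mu\cI_*^2+O(\mu)=\tfrac43\mu^2+O(\mu),\\
 \Im\Delta&=\cI\big(4\mu(c_{11}+c_3)-4\alpha K_{12}+2\mu K_{21}+O(1)\big)=O(\cI).
\end{align*}
Hence $\Im\sqrt\Delta=O(\cI/\mu)$. Also $\tr M_2=c_{11}-c_3=\frac12\tr\sA$. So both eigenvalues of $K-i\cI M_2$ have imaginary part
\[
 -\tfrac14\cI\,\big(\tr\sA+o(1)\big).
\]
We now fix $\mu$ with $|\mu|$ large. Since $\tr\sA\ne0$, at one of the two equilibria both eigenvalues have positive imaginary part.

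{\bf Step 4}. We connect the equilibria to the hypersurface $\{\cI=0\}$. At $(X_*,\pm\cI_*)$ the linear part of \eqref{eq:lim} is $\pm\cI_*\sB$. Its smallest eigenvalue is negative and simple. The corresponding one-dimensional strong stable manifold lies over a straight line through $X_*$, in the direction of an eigenvector of $\sB$ with nonzero eigenvalue.

This line does not contain $0$, because $X_*$ has third entry $1$ and $\sB X_*$ has third entry $0$. The cone $\{q\ge0,\ \rho_1+\rho_2\ge0\}$ contains no line. So the line meets the boundary of the cone at a nonzero point, and there $q$ has a simple zero along it. By \eqref{eq:lim}, at this point
\[
 2\dot\cI=dq(X)(\sB X+\vec\eta)\neq0 .
\]
Hence a branch of the strong stable manifold of each equilibrium crosses $\{\cI=0\}$ transversally.

The map $(X,\eta_1,\eta_2)\mapsto\sB X+\vec\eta$ is onto $\R^3$, since $c_9\ne0$. By the implicit function theorem, for small $\eps$ we can change $\eta_1,\eta_2$ by $O(\eps)$ so that the true flow on $\mathcal C$ has an equilibrium within $O(\eps)$ of $(X_*,\cI_*)$. By reversibility, its image under $\cI\mapsto-\cI$ is an equilibrium too. Compact pieces of strong stable manifolds depend continuously on the vector field. So each of these two equilibria is the forward limit of an orbit which starts on $\{\cI=0\}$. For small $\eps$ these orbits stay in the domain of the center manifold.

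{\bf Step 5}. We return to \eqref{eq:res}. At the two equilibria, the rate $r'/r=2\Im H_1$ takes opposite values. We claim that it is not zero.

Apply \eqref{eq:X} at the point $A_1+e^{i\theta}A_2$ and average over $\theta$. With $X_j=X(A_j)$ and $\cI_j=\cI(A_j)$, this shows that solutions to \eqref{eq:res} satisfy
\[
 \frac d{dt}(X_1+X_2)={}^t\!\sA\big((\cI_1+2\cI_2)X_1+(2\cI_1+\cI_2)X_2\big).
\]
If $r$ were constant at one of our equilibria, the left side would vanish. As $\det\sA\neq0$, the vector in parentheses would vanish as well. But
\[
 \cI_1=r(\pm\eps\cI_*+O(\eps^2)),\qquad\cI_2=r(\mp2\eps\cI_*+O(\eps^2)),\qquad p=O(\eps),
\]
so its third entry is $r^2(\mp3\eps^2\cI_*+O(\eps^3))\ne0$. This proves the claim.

Take the equilibrium at which $2\Im H_1=-\kappa<0$, and the orbit from Step 4 which tends to it. At the starting point $\cI=0$, so we may take $z$ real. Then $p=\Phi(z,c)$ is real too. The corresponding solution $A$ of \eqref{eq:res}, with $r(0)=1$ and $\vartheta(0)=0$, has real initial data. Hence $A(-t)=\ol{A(t)}$.

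As $s\to\infty$, we have $t\to\infty$ and
\[
 \frac d{dt}\,\frac1r=-2\Im H_1\to\kappa .
\]
Since $z$ and $p$ are bounded, $|A(t)|^2\le C(1+|t|)^{-1}$ on $\R$. As $t\to\pm\infty$, the matrix $r^{-1}M(A(t))$ tends to its values at the two equilibria. By \eqref{eq:Mtot} and Step 3, for small $\eps$ one of these limits has both eigenvalues in the open upper half-plane. After a translation in time, $A$ therefore satisfies Assumption \ref{A3}.

Finally, let $c_3\ne0$ and fix a small $\eps$. The two equilibria are then nondegenerate, so they persist under all sufficiently small changes of $c\in\R^{12}$. The crossing of $\{\cI=0\}$, the sign of $\Im H_1$ and the location of the eigenvalues persist as well. Thus Assumption \ref{A3} holds in a neighborhood of our system.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} L. Alp\"oge, T. Buckmaster and M. P. Coiculescu, \emph{Finite-time singularity formation for the three-dimensional Euler equations}, arXiv:2611.26772.

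\bibitem{CDS} R. Carles, E. Dumas and C. Sparber, \emph{Multiphase weakly nonlinear geometric optics for Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{42} (2010), 489--518.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CMZ} T. Cazenave, Y. Martel and L. Zhao, \emph{Finite-time blowup for a Schr\"odinger equation with nonlinear source term}, arXiv:1805.06415.

\bibitem{CM} D. C\'ordoba and L. Mart\'inez-Zoroa, \emph{Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,\frac12-\epsilon}\cap L^2$ force}, preprint, 2023.

\bibitem{Ge} F. Genoud, \emph{Instability of an integrable nonlocal NLS}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 299--303.

\bibitem{HI} M. Haragus and G. Iooss, \emph{Local bifurcations, center manifolds, and normal forms in infinite-dimensional dynamical systems}, Universitext, Springer, 2011.

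\bibitem{HN} N. Hayashi and P. I. Naumkin, \emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. \textbf{120} (1998), 369--389.

\bibitem{KS} S. Katayama and D. Sakoda, \emph{Asymptotic behavior for a class of derivative nonlinear Schr\"odinger systems}, SN Partial Differ. Equ. Appl. \textbf{1} (2020), Paper No. 12.

\bibitem{Ma} S. Masaki, \emph{Global existence and large-time behavior of solutions to cubic nonlinear Schr\"odinger systems without coercive conserved quantity}, arXiv:2412.00413.

\bibitem{MSU1} S. Masaki, J. Segata and K. Uriya, \emph{Asymptotic behavior in time of solution to system of cubic nonlinear Schr\"odinger equations in one space dimension}, preprint, 2021.

\bibitem{MSU2} S. Masaki, J. Segata and K. Uriya, \emph{Non-polynomial conserved quantities for ODE systems and its application to the long-time behavior of solutions to cubic NLS systems}, arXiv:2501.13398.

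\bibitem{MSU3} S. Masaki, J. Segata and K. Uriya, \emph{Small-data global existence and polynomial $L^2$ growth for an integrable cubic Schr\"odinger system}, arXiv:2612.12237.

\bibitem{Me} F. Merle, \emph{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. \textbf{129} (1990), 223--240.

\bibitem{MNY} N. Mizoguchi, H. Ninomiya and E. Yanagida, \emph{Diffusion-induced blowup in a nonlinear parabolic system}, J. Dynam. Differential Equations \textbf{10} (1998), 619--638.

\bibitem{Oz} T. Ozawa, \emph{Long range scattering for nonlinear Schr\"odinger equations in one space dimension}, Comm. Math. Phys. \textbf{139} (1991), 479--493.

\bibitem{Pa} S. Palasek, \emph{Finite-time blow-up in an elementary model of the 3D Navier--Stokes equations}, arXiv:2605.13827.

\bibitem{Tao} T. Tao, \emph{Finite time blowup for an averaged three-dimensional Navier--Stokes equation}, J. Amer. Math. Soc. \textbf{29} (2016), 601--674.

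\bibitem{Ts} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. \textbf{30} (1987), 115--125.

\bibitem{We} H. F. Weinberger, \emph{An example of blowup produced by equal diffusions}, J. Differential Equations \textbf{154} (1999), 225--237.

\bibitem{Zh} F. Zheng, \emph{Finite-time blowup of the Euler equation without forcing}, arXiv:2610.02509.

\end{thebibliography}

\end{document}
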